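\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}_{\alpha}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Static Schr\"{o}dinger-Hartree-Maxwell type equations]{A short proof of the classification theorem for static Schr\"{o}dinger-Hartree-Maxwell type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai, Liu and Qin which classifies the nonnegative solutions of
\begin{equation*}
(-\Delta)^{s}u=\left(\frac{1}{|x|^{\sigma}}\ast u^{p}\right)u^{q}\qquad\text{in }\R^{n}
\end{equation*}
and of the associated integral equation, in the whole range of parameters which they treat. First, we pass from the PDE to the integral equation by testing with the difference of two bubbles, so that no super poly-harmonic property is needed. Next, we run the method of moving spheres on a single pointwise estimate for the quotient of the Kelvin transform and the solution. Finally, we identify the solution by using its inversion symmetry twice. The last two steps require only continuity of $u$, and they use neither the Hardy-Littlewood-Sobolev inequality nor the usual calculus lemmas. The Liouville theorem for $s\geq\frac n2$ follows from the first step by adding dummy variables.
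\end{abstract}

\maketitle
{\small {\bf Keywords:} Hartree type nonlinearities; Higher-order fractional Laplacians; Integral representation; Moving spheres; Liouville theorems.}

\section{Introduction}
\subsection{Classification in sub-critical order cases: $0<s<\frac n2$}
This paper concerns nonnegative solutions of the static Schr\"{o}dinger-Hartree-Maxwell type equation
\begin{equation}\label{PDE}
(-\Delta)^{s}u=\left(\frac{1}{|x|^{\sigma}}\ast u^{p}\right)u^{q}\qquad\text{in }\R^{n}.
\end{equation}
Here $n\geq1$, $\sigma<n$, $p,q>0$, and we always write $s=m+\frac{\alpha}{2}$ with an integer $m\geq0$ and $0<\alpha\leq2$. The operator is $(-\Delta)^{s}=(-\Delta)^{m}(-\Delta)^{\frac{\alpha}{2}}$, where
\begin{equation}\label{frac}
(-\Delta)^{\frac{\alpha}{2}}u(x)=C_{\alpha,n}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy\qquad\text{if }0<\alpha<2,
\end{equation}
normalized to have symbol $|\xi|^{\alpha}$. Put $\jp{x}:=(1+|x|^{2})^{1/2}$ and
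\begin{equation*}
\La(\R^{n}):=L^{1}\big(\R^{n},\jp{x}^{-n-\alpha}dx\big),\qquad 0<\alpha\leq2.
\end{equation*}
As in \cite{DLQ}, a \emph{classical solution} satisfies \eqref{PDE} at every point and belongs to $C^{2m+2}(\R^n)$ if $\alpha=2$, and to $C^{2m+[\alpha],\{\alpha\}+\epsilon}_{loc}\cap\La(\R^n)$ for some $\epsilon>0$ if $\alpha<2$. Here $[\alpha]$ and $\{\alpha\}$ are the integer and fractional parts of $\alpha$. In both cases $(-\Delta)^{\frac\alpha2}u\in C^{2m}(\R^n)$.

For $s<\frac n2$, the integral form of \eqref{PDE} is
\begin{equation}\label{IE}
u(x)=\int_{\R^n}\frac{R_{2s,n}}{|x-y|^{n-2s}}\left(\int_{\R^{n}}\frac{u^{p}(z)}{|y-z|^{\sigma}}\,dz\right)u^{q}(y)\,dy,
\end{equation}
with $R_{\gamma,n}:=\Gamma(\frac{n-\gamma}{2})/\big(\pi^{\frac n2}2^{\gamma}\Gamma(\frac{\gamma}{2})\big)$.

Solutions of \eqref{PDE} are stationary states of focusing Hartree equations. For particular values of the parameters they were classified by Liu \cite{Liu}, Cao and Dai \cite{CD}, Dai, Fang and Qin \cite{DFQ}, Dai and Qin \cite{DQ}, and Dai and Liu \cite{DL}; see also \cite{Le,AFPY} for equations of order at most two. The general result is due to Dai, Liu and Qin \cite{DLQ}. Their proof has three stages. Following Cao, Dai and Qin \cite{CDQ}, they show that $(-\Delta)^{i+\frac\alpha2}u\geq0$ for $0\leq i<m$. They then reach \eqref{IE} by inverting the factors of $(-\Delta)^s$ one at a time. Lastly, they apply the method of moving spheres, with $L^{r}$ estimates of the kind introduced by Chen, Li and Ou \cite{CLO} and the calculus lemmas of Li and Zhu \cite{LZhu} and Li and Zhang \cite{LZhang}.

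Our purpose is to give a much shorter proof of the same result. The first two stages are replaced by the following linear statement.

\begin{thm}\label{linear}
Assume $n\geq1$ and $0<s<\frac n2$. Let $u\in\La(\R^n)$ and $f$ be nonnegative continuous functions such that
\begin{equation}\label{weak}
\int_{\R^n}u\,(-\Delta)^{s}\zeta\,dx=\int_{\R^n}f\zeta\,dx,\qquad\forall\,\zeta\in C_{c}^{\infty}(\R^n).
\end{equation}
Then $u=R_{2s,n}|x|^{2s-n}\ast f+c$ in $\R^n$ for some constant $c\geq0$.
\end{thm}

\begin{rem}
For $s\leq1$ this is the classical Riesz decomposition, and our proof is modeled on the familiar use of a regularized fundamental solution in that range (see Silvestre \cite{S}). The point is that the regularization $(r^{2}+|x|^{2})^{s-\frac n2}$ decreases in $r$ and has positive image under $(-\Delta)^s$ for \emph{every} $s<\frac n2$. For $s<1$ that image is a multiple of the Poisson kernel of Caffarelli and Silvestre \cite{CS}.

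There are earlier direct approaches to integral representations. For integer $s$ one has the theorem of Caristi, D'Ambrosio and Mitidieri \cite{CDM}, which was applied to Hartree terms with $p\geq1$ by Ghergu, Miyamoto and Moroz \cite{GMM}. For real $s$ and local nonlinearities, see Yang \cite{Y} and Xu and Yang \cite{XY}.
\end{rem}

When dealing with the PDE we make the same assumption as \cite{DLQ}:
\begin{equation}\label{H}
p\geq1\qquad\text{if }\alpha=2\text{ and }m\geq1.
\end{equation}

\begin{cor}\label{PDEtoIE}
Assume $n\geq1$, $0<s<\frac n2$, $\sigma<n$, $p,q>0$ and \eqref{H}. Then every nonnegative classical solution of \eqref{PDE} solves \eqref{IE}.
\end{cor}

We come to the main theorem, which is \cite[Theorem 1.4]{DLQ}. For $0<\gamma<\frac n2$ let $I(\gamma):=\pi^{\frac n2}\Gamma(\frac n2-\gamma)/\Gamma(n-\gamma)$, and set
\begin{equation*}
Q(x):=\left[R_{2s,n}\,I\Big(\frac{\sigma}{2}\Big)\,I\Big(\frac{n-2s}{2}\Big)\right]^{-\frac{n-2s}{2(n+2s-\sigma)}}\big(1+|x|^{2}\big)^{-\frac{n-2s}{2}}.
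\end{equation*}

\begin{thm}\label{main}
Assume $n\geq1$, $0<s<\frac n2$, $0<\sigma<n$, $0<p\leq\frac{2n-\sigma}{n-2s}$ and $0<q\leq\frac{n+2s-\sigma}{n-2s}$. Then \eqref{IE} has a nonnegative solution $u\in C(\R^n)$, $u\not\equiv0$, if and only if
\begin{equation}\label{crit}
p=\frac{2n-\sigma}{n-2s}\qquad\text{and}\qquad q=\frac{n+2s-\sigma}{n-2s}.
\end{equation}
In that case these solutions are exactly the functions
\begin{equation}\label{bubble}
u(x)=\mu^{\frac{n-2s}{2}}Q\big(\mu(x-x_{0})\big),\qquad\mu>0,\ x_{0}\in\R^{n}.
\end{equation}
\end{thm}

Together with Corollary \ref{PDEtoIE}, this gives \cite[Corollary 1.5]{DLQ}, with the dimension $n=1$ now included.

\begin{cor}\label{mainPDE}
Let the parameters be as in Theorem \ref{main} and assume \eqref{H}. If $u\not\equiv0$ is a nonnegative classical solution of \eqref{PDE}, then \eqref{crit} holds and $u$ is given by \eqref{bubble}.
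\end{cor}

\begin{rem}
We keep the framework of moving spheres for integral equations, due to Li \cite{Li}. The kernel identity \eqref{kernel} and the limit arguments in Steps 1 and 2 of Section 3 are standard parts of that method. As in Ma and Zhao \cite{MZ}, the Hartree potential is treated as a second unknown. There are two simplifications.

(i) We estimate the infimum of the \emph{quotient} $u_{\lambda}/u$, where $u_\lambda$ is the Kelvin transform, instead of a norm of the difference. The nonlinearity is monotone and homogeneous, so a bound $u_\lambda\geq tu$ passes through it with $t$ replaced by $t^{p+q}$. Nothing has to be linearized. Hence we need no Hardy-Littlewood-Sobolev inequality, none of the upper and lower bounds on Kelvin transforms in \cite{DLQ}, and no derivative estimates as in \cite{Li}. The outcome, Lemma \ref{gap}, both starts and continues the motion of the spheres. It is a maximum principle for sets of small measure, in the spirit of Berestycki and Nirenberg \cite{BN}; see also \cite{CLO,FKT}.

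(ii) The calculus lemma of \cite{LZhu,LZhang} which identifies the bubble is replaced by the few lines of Step 3, and no regularity theory is needed. Other versions of that lemma without differentiability can be found in \cite{Li,FL}.
\end{rem}

\subsection{Critical and super-critical order cases: $s\geq\frac n2$}
Theorem \ref{linear} holds in every dimension. For this reason it also yields the Liouville theorem \cite[Theorem 1.8]{DLQ}, which is stated there for $n\geq3$ and $m\geq1$.

\begin{thm}\label{Liouville}
Assume $n\geq1$, $s\geq\frac n2$, $\sigma<n$, $p,q>0$ and \eqref{H}. Then $u\equiv0$ is the only nonnegative classical solution of \eqref{PDE}.
\end{thm}

Section 2 contains the proofs of Theorem \ref{linear} and Corollary \ref{PDEtoIE}. Theorem \ref{main} is proved in Section 3, and Theorem \ref{Liouville} in Section 4.

We rely on two classical formulas. First, for $0<s<\frac n2$ the kernel $G(x):=R_{2s,n}|x|^{2s-n}$ satisfies $G\ast(-\Delta)^{s}\zeta=\zeta$ for all $\zeta\in C_c^\infty(\R^n)$ (see \cite[Chapter V]{Stein}). Second, for $0<\gamma<\frac n2$,
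\begin{equation}\label{beta}
\int_{\R^{n}}\frac{(1+|y|^{2})^{\gamma-n}}{|x-y|^{2\gamma}}\,dy=\frac{I(\gamma)}{(1+|x|^{2})^{\gamma}},\qquad\int_{\R^n}(1+|y|^{2})^{\gamma-n}dy=I(\gamma).
\end{equation}
Under stereographic projection, the first identity in \eqref{beta} says that $\int_{\mathbb{S}^n}|\xi-\eta|^{-2\gamma}d\eta$ does not depend on $\xi\in\mathbb S^n$ (see \cite{Lieb}). The constants are Beta integrals.

Below we write $\nu:=n-2s$, and the letter $C$ stands for various positive constants.

\section{From the PDE to the IE}
In this section we prove Theorem \ref{linear} and deduce Corollary \ref{PDEtoIE}. For $r>0$ define
\begin{equation*}
G_{r}(x):=\frac{R_{2s,n}}{(r^{2}+|x|^{2})^{\frac{\nu}{2}}},\qquad P_{r}(x):=\frac{1}{I(\frac\nu2)}\,\frac{r^{2s}}{(r^{2}+|x|^{2})^{\frac{n+2s}{2}}}.
\end{equation*}
By \eqref{beta} and scaling, $G\ast P_{r}=G_{r}$ and $\int P_{r}=1$. The leading terms of $G_r$ and $G_\rho$ at infinity agree, and this makes their difference an admissible test function.

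\begin{lem}\label{test}
Under the assumptions of Theorem \ref{linear}, for $0<r<\rho$,
\begin{equation}\label{mono}
P_{r}\ast u-P_{\rho}\ast u=(G_{r}-G_{\rho})\ast f\qquad\text{in }\R^n.
\end{equation}
\end{lem}

\begin{proof}
By translation it suffices to prove \eqref{mono} at the origin. Let
\begin{equation*}
\phi(x):=G_{r}(x)-G_{\rho}(x)=\nu R_{2s,n}\int_{r}^{\rho}t\,(t^{2}+|x|^{2})^{-\frac\nu2-1}dt>0,
\end{equation*}
and $\phi_{j}(x):=\eta(x/j)\phi(x)$ for $j\geq1$, where $\eta\in C_c^\infty(\R^n)$ is radial, nonincreasing and equal to $1$ near $0$. Then $|D^{k}\phi_{j}|\leq C_{k}\jp{x}^{-\nu-2-k}$ uniformly in $j$. Since $\nu+2m=n-\alpha$, the function $h_j:=(-\Delta)^{m}\phi_{j}$ satisfies $|D^{k}h_j|\leq C_{k}\jp{x}^{-n-2+\alpha-k}$. We claim that, uniformly in $j$,
\begin{equation}\label{dom}
|(-\Delta)^{s}\phi_{j}(x)|=|(-\Delta)^{\frac\alpha2}h_j(x)|\leq C\jp{x}^{-n-\alpha}.
\end{equation}
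For $\alpha=2$ this is the case $k=2$. For $\alpha<2$ the $h_j$ are bounded in $L^1$, and splitting \eqref{frac} at $|y-x|=\ell:=\frac12\jp{x}$ gives
\begin{equation*}
|(-\Delta)^{\frac\alpha2}h_j(x)|\leq C\Big(\ell^{2-\alpha}\sup_{B_{\ell}(x)}|D^{2}h_j|+\ell^{-\alpha}|h_j(x)|+\ell^{-n-\alpha}\|h_j\|_{L^{1}}\Big).
\end{equation*}
As $\jp{y}\geq\ell$ on $B_\ell(x)$, the first two terms are $O(\ell^{-n-2})$, and \eqref{dom} follows.

For $\zeta\in C_{c}^{\infty}(\R^n)$ we have $(-\Delta)^s\zeta\in L^1$. Since $\phi=G\ast(P_r-P_\rho)$,
\begin{equation*}
\int\zeta\,(-\Delta)^{s}\phi_{j}=\int\phi_{j}\,(-\Delta)^{s}\zeta\longrightarrow\int\phi\,(-\Delta)^{s}\zeta=\int\zeta\,(P_{r}-P_{\rho}).
\end{equation*}
By \eqref{dom} and $2s\geq\alpha$, the first and last expressions are linear functionals of $\zeta$ which are bounded on $\La$, uniformly in $j$. Since $C_c^\infty$ is dense in $\La$, we get $\int u\,(-\Delta)^s\phi_j\to\int u\,(P_r-P_\rho)$. On the other hand, $\int u\,(-\Delta)^s\phi_j=\int f\phi_{j}\to\int f\phi$ by \eqref{weak} and monotone convergence.
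\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $r\to0$ in \eqref{mono}. Then $G_r\uparrow G$. Also $P_r\ast u\to u$ pointwise, because $u\in\La$ is continuous, $\int P_r=1$ and $0<P_r(y)\leq Cr^{2s}|y|^{-n-2s}$. Thus
\begin{equation*}
u=(G-G_{\rho})\ast f+P_{\rho}\ast u.
\end{equation*}
Both terms are nonnegative, and the first increases to $G\ast f$ as $\rho\to\infty$. Hence $u=G\ast f+c$, where $c(x):=\lim_{\rho\to\infty}P_{\rho}\ast u(x)\geq0$. By the triangle inequality,
\begin{equation*}
P_{\rho}(x-y)\leq\Big(1+\frac{|x-x'|}{\rho}\Big)^{n+2s}P_{\rho}(x'-y).
\end{equation*}
Since $u\geq0$, this gives $c(x)\leq c(x')$ for all $x,x'$. So $c$ is constant.
\end{proof}

The next elementary fact will be used for both equations.

\begin{lem}\label{basic}
Let $\sigma<n$ and $p,q>0$, and let $u\not\equiv0$ be a nonnegative classical solution of \eqref{PDE} or a nonnegative continuous solution of \eqref{IE}. Then
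\begin{equation}\label{vf}
v:=|x|^{-\sigma}\ast u^{p}>0\qquad\text{and}\qquad f:=vu^{q}
\end{equation}
are finite and continuous, and $\inf u=0$. If $u$ is a classical solution of \eqref{PDE}, with any $s>0$, and \eqref{H} holds, then $u\in\La(\R^n)$ and \eqref{weak} holds.
\end{lem}

\begin{proof}
Either equation forces $v$ to be finite at some point of $\{u>0\}$. Therefore
\begin{equation}\label{int}
\int_{\R^n}u^{p}(y)\jp{y}^{-\sigma}dy<\infty,
\end{equation}
and $\inf u=0$ because $\sigma<n$. To see that $v$ is continuous in $B_L(0)$, split $u^p$ into a continuous part with compact support and a part vanishing on $B_{2L}(0)$. Use the local integrability of $|x|^{-\sigma}$ for the former, and \eqref{int} with dominated convergence for the latter.

Now let $u$ solve \eqref{PDE}. If $\alpha<2$, then $u\in\La$ by definition. If $\alpha=2$ and $m\geq1$, this follows from $u\leq1+u^{p}$ and \eqref{int}. If $\alpha=2$ and $m=0$, it holds because $u$ is superharmonic, so that its spherical means about $0$ are at most $u(0)$. To get \eqref{weak}, multiply \eqref{PDE} by $\zeta$ and integrate by parts. For $\alpha<2$ the factor $(-\Delta)^{\frac\alpha2}$ is moved by Fubini's theorem on $\{|x-y|>\varepsilon\}$, followed by $\varepsilon\to0$.
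\end{proof}

\begin{proof}[Proof of Corollary \ref{PDEtoIE}]
We may assume $u\not\equiv0$. Lemma \ref{basic} and Theorem \ref{linear} give $u=G\ast f+c$ with $0\leq c\leq\inf u=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $u\not\equiv0$ be a nonnegative continuous solution of \eqref{IE}, and let $v,f$ be as in \eqref{vf}. Then $u=G\ast f$, and $u,v,f$ are positive and continuous.

Fix a center $a\in\R^n$. For $\lambda>0$ and $x\neq a$ put
\begin{equation*}
J(x):=\frac{\lambda}{|x-a|},\qquad x^{\lambda}:=a+J(x)^{2}(x-a),\qquad D_\lambda:=B_\lambda(a)\setminus\{a\},
\end{equation*}
so that $J>1$ in $D_\lambda$. Define the Kelvin transforms
\begin{equation*}
u_{\lambda}(x):=J^{\nu}u(x^{\lambda}),\qquad v_{\lambda}(x):=J^{\sigma}v(x^{\lambda}),\qquad f_{\lambda}(x):=J^{2n-\nu}f(x^{\lambda}).
\end{equation*}
The assumptions on $q$ and $p$ say that
\begin{equation*}
\tau:=n+2s-\sigma-q\nu\geq0,\qquad\kappa:=2n-\sigma-p\nu\geq0,
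\end{equation*}
and \eqref{crit} means $\tau=\kappa=0$.

We recall how a Riesz potential is compared with its Kelvin transform. One has $|x^\lambda-y^\lambda|=J(x)J(y)|x-y|$. Moreover, $d(x,y):=|x^{\lambda}-y|/J(x)$ satisfies
\begin{equation*}
d(x,y)^{2}=|x-y|^{2}+\lambda^{-2}\big(\lambda^{2}-|x-a|^{2}\big)\big(\lambda^{2}-|y-a|^{2}\big).
\end{equation*}
In particular $d$ is symmetric, and for $\gamma>0$ and distinct $x,y\in D_\lambda$,
\begin{equation}\label{K}
0<K_{\gamma}(x,y):=|x-y|^{-\gamma}-d(x,y)^{-\gamma}\leq|x-y|^{-\gamma}.
\end{equation}
Suppose that $h\geq0$ and that $U=|x|^{-\gamma}\ast h$ is finite everywhere. Put $\tilde h(y):=J(y)^{2n-\gamma}h(y^\lambda)$. The substitution $y\mapsto y^{\lambda}$ in the exterior of the ball has Jacobian $J^{2n}$, and it gives
\begin{align*}
U(x)&=\int_{D_\lambda}\bigg(\frac{h(y)}{|x-y|^{\gamma}}+\frac{\tilde h(y)}{d(x,y)^{\gamma}}\bigg)dy,\\
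J(x)^{\gamma}U(x^\lambda)&=\int_{D_\lambda}\bigg(\frac{h(y)}{d(x,y)^{\gamma}}+\frac{\tilde h(y)}{|x-y|^{\gamma}}\bigg)dy.
\end{align*}
Subtracting, we find
\begin{equation}\label{kernel}
J(x)^{\gamma}U(x^\lambda)-U(x)=\int_{D_\lambda}K_\gamma(x,y)\big(\tilde h-h\big)(y)\,dy.
\end{equation}
Apply this to $u$ and to $v$. For $x\in D_\lambda$ we obtain the first two of the following relations, while the third is immediate from the definitions:
\begin{align}
u_{\lambda}(x)-u(x)&=R_{2s,n}\int_{D_\lambda}K_{\nu}(x,y)\big(f_{\lambda}-f\big)(y)\,dy,\label{u}\\
v_{\lambda}(x)-v(x)&=\int_{D_\lambda}K_{\sigma}(x,y)\big(J^{\kappa}u_{\lambda}^{p}-u^{p}\big)(y)\,dy,\label{v}\\
f_\lambda(x)&=J(x)^{\tau}v_\lambda(x)u_\lambda^{q}(x).\label{f}
\end{align}

The only estimate in the proof concerns the set
\begin{equation*}
\Sigma_{\lambda}:=\{x\in D_\lambda:\ f_{\lambda}(x)<f(x)\}.
\end{equation*}

\begin{lem}\label{gap}
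For each $\Lambda>0$ there is $\delta>0$ such that, for $0<\lambda\leq\Lambda$, either $\Sigma_{\lambda}=\emptyset$ or $|\Sigma_{\lambda}|\geq\delta$.
\end{lem}

\begin{proof}
Let $t$ be the largest number in $[0,1]$ such that $u_\lambda\geq tu$ in $D_\lambda$. Then $J^\kappa u_\lambda^p-u^p\geq-(1-t^p)u^p$, so \eqref{v} and \eqref{K} give $v_{\lambda}-v\geq-(1-t^{p})v$. That is, $v_\lambda\geq t^pv$, and by \eqref{f},
\begin{equation*}
f_{\lambda}\geq t^{p+q}f\qquad\text{in }D_\lambda.
\end{equation*}
Suppose $\Sigma_{\lambda}\neq\emptyset$. Then $t<1$. By \eqref{u} and \eqref{K}, for $x\in D_\lambda$,
\begin{equation*}
1-\frac{u_{\lambda}(x)}{u(x)}\leq(1-t^{p+q})\,\frac{R_{2s,n}}{u(x)}\int_{\Sigma_{\lambda}}\frac{f(y)}{|x-y|^{\nu}}\,dy\leq C(1-t)|\Sigma_{\lambda}|^{\frac{2s}{n}},
\end{equation*}
with $C$ independent of $x$ and $\lambda$. Here we used that $1-t^{p+q}\leq\max\{1,p+q\}(1-t)$, that $f$ and $1/u$ are bounded on $B_\Lambda(a)$, and that among sets $E$ of given measure $\int_E|x-y|^{-\nu}dy$ is largest for a ball centered at $x$. The supremum of the left side over $D_\lambda$ is $1-t>0$. Hence $1\leq C|\Sigma_{\lambda}|^{\frac{2s}{n}}$.
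\end{proof}

Define the critical radius
\begin{equation*}
\lambda_{a}:=\inf\{\lambda>0:\ \Sigma_{\lambda}\neq\emptyset\},\qquad\inf\emptyset:=+\infty.
\end{equation*}
Since $|\Sigma_\lambda|\leq C\lambda^n$, Lemma \ref{gap} shows that $\lambda_{a}>0$. By \eqref{u},
\begin{equation}\label{order}
u_{\lambda}\geq u\quad\text{in }D_\lambda,\qquad\forall\,0<\lambda<\lambda_{a}.
\end{equation}

\begin{prop}\label{stop}
If $\lambda_{a}<+\infty$, then $\tau=\kappa=0$ and $u_{\lambda_{a}}=u$ in $\R^{n}\setminus\{a\}$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda_{a}$. By continuity in the radius, $f_{\lambda}\geq f$ in $D_\lambda$. So $u_{\lambda}\geq u$ there by \eqref{u}, and then $v_{\lambda}\geq v$ by \eqref{v}.

Choose radii $r_{j}\to\lambda$ with $\Sigma_{r_{j}}\neq\emptyset$. If we had $f_{\lambda}>f$ everywhere in $D_\lambda$, then each point off $\partial B_\lambda(a)$ would lie in only finitely many $\Sigma_{r_j}$. Dominated convergence would give $|\Sigma_{r_{j}}|\to0$, contrary to Lemma \ref{gap}. Hence $f_{\lambda}(x)=f(x)$ at some $x\in D_\lambda$, which by \eqref{f} means
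\begin{equation*}
J(x)^{\tau}\cdot\frac{v_{\lambda}(x)}{v(x)}\cdot\Big(\frac{u_{\lambda}(x)}{u(x)}\Big)^{q}=1.
\end{equation*}
Each factor is at least $1$, so $\tau=0$ and $v_{\lambda}(x)=v(x)$. The nonnegative integrand in \eqref{v} must therefore vanish: $J^{\kappa}(u_{\lambda}/u)^{p}=1$ in $D_\lambda$. Thus $\kappa=0$ and $u_{\lambda}=u$ in $D_\lambda$. The equality extends to $\R^n\setminus\{a\}$, because $u_\lambda/u$ takes reciprocal values at $y$ and $y^\lambda$.
\end{proof}

We now let the center vary.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The exponents are critical.} Suppose that $\lambda_{a}=+\infty$ for every $a$. Given $x\neq y$ and $k>0$, take $a=x-k(y-x)$ and $\lambda^{2}=k(k+1)|y-x|^{2}$. Then $x\in D_\lambda$ and $x^{\lambda}=y$, so \eqref{order} reads $u(x)\leq(1+\frac1k)^{\frac\nu2}u(y)$. Letting $k\to\infty$, we see that $u$ is a positive constant, although $\inf u=0$. Hence $\lambda_{b}<+\infty$ for some $b$, and Proposition \ref{stop} gives \eqref{crit}.

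\smallskip
\emph{Step 2. Every critical radius is finite.} The symmetry in Proposition \ref{stop} shows that
\begin{equation}\label{limit}
\beta:=\lim_{|x|\to\infty}|x|^{\nu}u(x)=\lambda_{b}^{\nu}\,u(b)\in(0,+\infty).
\end{equation}
For any $a$ and $\lambda<\lambda_a$, letting $x\to a$ in \eqref{order} gives $\beta\lambda^{-\nu}\geq u(a)$. So $\lambda_{a}<+\infty$, and \eqref{limit} holds with $a$ in place of $b$. In terms of the continuous function $w:=(\beta/u)^{2/\nu}$, this says $\lambda_{a}^{2}=w(a)$. The identity $u_{\lambda_a}=u$ becomes
\begin{equation}\label{w}
w(x)=\frac{|x-a|^{2}}{w(a)}\;w\Big(a+w(a)\frac{x-a}{|x-a|^{2}}\Big),\qquad\forall\,x\neq a.
\end{equation}

\smallskip
\emph{Step 3. The function $w$ is quadratic.} By \eqref{limit}, $w$ tends to $+\infty$ at infinity, so it attains its minimum. After a translation it does so at $0$. Then \eqref{w} with $a=0$ gives $w(x)\geq|x|^{2}$ for all $x$. Insert this bound into the right side of \eqref{w}, now with arbitrary $a$:
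\begin{equation*}
w(x)\geq\frac{|x-a|^{2}}{w(a)}\,\Big|a+w(a)\frac{x-a}{|x-a|^{2}}\Big|^{2}\geq w(a)+2a\cdot(x-a).
\end{equation*}
For $g(x):=w(x)-|x|^{2}$ this reads $g(a)-g(x)\leq|x-a|^{2}$. Exchanging $x$ and $a$, we obtain $|g(x)-g(a)|\leq|x-a|^{2}$. So $g$ is constant, equal to $w(0)=:\mu^{-2}$. Undoing the translation,
\begin{equation}\label{form}
u(x)=A\Big(\frac{\mu}{1+\mu^{2}|x-x_{0}|^{2}}\Big)^{\frac\nu2}\qquad\text{for some }A,\mu>0,\ x_0\in\R^n.
\end{equation}

\smallskip
\emph{Step 4. The constant.} Assume \eqref{crit} and let $u$ be any function of the form \eqref{form}. By \eqref{beta}, used first with $\gamma=\frac\sigma2$ and then with $\gamma=\frac\nu2$, the right side of \eqref{IE} equals
\begin{equation*}
R_{2s,n}\,I\Big(\frac\sigma2\Big)\,I\Big(\frac\nu2\Big)A^{p+q-1}\,u(x).
\end{equation*}
Since $p+q-1=\frac{2(n+2s-\sigma)}{n-2s}>0$, the function $u$ solves \eqref{IE} if and only if $A=Q(0)$. This proves Theorem \ref{main}, and with it Corollary \ref{mainPDE}.
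\end{proof}

\section{Proof of Theorem \ref{Liouville}}
We use Hadamard's method of descent. Suppose $u\not\equiv0$. By Lemma \ref{basic}, $u\in\La(\R^n)$ and \eqref{weak} holds with a continuous $f\geq0$, $f\not\equiv0$. Fix an integer $N>2s$, and regard $u$ and $f$ as functions of $(x,z)\in\R^{n}\times\R^{N-n}$ which do not depend on $z$.

Then $u\in\La(\R^{N})$, because $\int\jp{(x,z)}^{-N-\alpha}dz=C\jp{x}^{-n-\alpha}$. For $\zeta\in C_c^\infty(\R^N)$ we have
\begin{equation*}
\int_{\R^{N-n}}(-\Delta_{x,z})^{s}\zeta\,dz=(-\Delta_{x})^{s}\int_{\R^{N-n}}\zeta\,dz,
\end{equation*}
since both sides have Fourier transform $|\xi|^{2s}\hat\zeta(\xi,0)$. So \eqref{weak} holds in $\R^N$ as well, and Theorem \ref{linear} in dimension $N$ gives
\begin{equation*}
u(0)\geq R_{2s,N}\int_{\R^{n}}f(x)\int_{\R^{N-n}}\frac{dz}{(|x|^{2}+|z|^{2})^{\frac{N-2s}{2}}}\,dx.
\end{equation*}
The inner integral is infinite for every $x$, because $N-2s\leq N-n$. This contradiction proves Theorem \ref{Liouville}. \qed

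\begin{rem}
The super poly-harmonic property \cite[Theorem 1.1]{DLQ} was not used above, and it can now be read off. For $s\geq\frac n2$ it is trivial by Theorem \ref{Liouville}. For $s<\frac n2$, $0\leq i<m$ and $0\leq\zeta\in C_c^\infty(\R^n)$, the formula $u=G\ast f$ and Fubini's theorem give
\begin{equation*}
\int\zeta\,(-\Delta)^{i+\frac\alpha2}u=\int f\,\big(G\ast(-\Delta)^{i+\frac\alpha2}\zeta\big)\geq0,
\end{equation*}
because $G\ast(-\Delta)^{i+\frac\alpha2}\zeta$ is the Riesz potential of $\zeta$ of order $2(m-i)$.
\end{rem}

\end{document}
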